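\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\O{\mathcal{O}}
\def\X{\mathcal{X}}
\def\n{\mathfrak{n}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Periodic Points and Good Reduction]{A Short Proof of Hutz's Theorem on Periodic Points and Good Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{periodic points, reduction, arithmetic dynamics}

\begin{abstract}
Hutz proved that a periodic point of a morphism with good reduction has primitive period $mrp^e$, where $m$ is the period of its reduction and $r$ is the order of a map on a cotangent space, and he bounded $e$. We derive the factorization and a sharper bound on $e$ from one eigenvalue estimate, obtained by dividing the functions on the orbit by a square root of the uniformizer.
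\end{abstract}

\maketitle

\section{Introduction}

We study how the period of a point over a local field compares with the period of its reduction. For the projective line the answer is explained in \cite[Section 2.6]{Silverman}, and Hutz \cite{Hutz} extended it to smooth projective varieties. Our purpose is to give a short, self-contained proof of his result.

The \emph{primitive period} of a periodic point is the number of points in its orbit. The following notation is fixed throughout.
\begin{itemize}
\item $K$ is a non-archimedean local field, of any characteristic, with ring of integers $R$ and uniformizer $\pi$.
\item $v$ is the valuation with $v(\pi)=1$ and $v(0)=\infty$.
\item $k$ is the residue field. It has $q$ elements and characteristic $p$.
\item $\X$ is a separated $R$-scheme of finite type, and $\phi:\X\to\X$ is an $R$-morphism.
\item A bar indicates restriction to the special fiber.
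\end{itemize}

Section \ref{sect_orbit} describes the ring of functions on a periodic orbit. Section \ref{sect_period} uses that ring to prove the next two theorems. They contain Theorems 1 and 2 of \cite{Hutz}, where $\X$ is also assumed to be smooth and projective.

\begin{thm}\label{thm_mrp}
Let $P\in\X(R)$ have primitive period $n$, and let $m$ be the primitive period of $\overline{P}$. Let $\mathcal{V}\subseteq\X$ be the scheme theoretic union of the points in the orbit of $P$, and let $V$ be the cotangent space of $\overline{\mathcal{V}}$ at $\overline{P}$. Then $\overline{\phi}^{\,m}$ induces an automorphism of $V$, and its order $r_V$ satisfies
\begin{equation*}
n=mr_Vp^e\qquad\text{for some } e\geq 0.
\end{equation*}
If $n\neq m$, then $r_V\leq q^{d'}-1$, where $d'=\dim V$.

Moreover, $V$ with this action is isomorphic to a $\overline{\phi}^{\,m}$-stable subspace of the cotangent space of $\overline{\X}$ at $\overline{P}$. In particular, $d'\leq d$ if $\X$ is smooth of relative dimension $d$.
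\end{thm}

\begin{thm}\label{thm_e}
The exponent in Theorem \ref{thm_mrp} is zero or satisfies
\begin{equation}\label{eq_sharp}
p^{e-1}(p-1)\leq 2v(p).
\end{equation}
Consequently, with $\alpha=\frac{1+\sqrt5}{2}$,
\begin{equation}\label{eq_hutz}
e\leq
\begin{cases}
1+\log_2 v(p) & p\neq 2,\\
1+\log_\alpha\left(\frac{\sqrt5\,v(2)+\sqrt{5v(2)^2+4}}{2}\right) & p=2.
\end{cases}
\end{equation}
\end{thm}

The bound in \cite{Hutz} is \eqref{eq_hutz}. For $\P^1$, inequality \eqref{eq_sharp} is due to Zieve \cite{Zieve}; see \cite[Theorem 2.28]{Silverman}. For polynomial maps in several variables, see the work of Pezda \cite{Pezda1,Pezda2}.

Hutz builds local power series using a moving lemma and an implicit function theorem. He iterates them to get the factorization, and then bounds $e$ with two coupled recursive inequalities, treating $p=2$ separately. The argument closest to ours is Fakhruddin's \cite[Propositions 1 and 2]{Fakhruddin}, which Huang \cite{Huang} also follows. From it we take the idea of working with the cyclic shift on the local ring of the orbit. Fakhruddin shows by a filtration argument that the remaining factor of the period is a power of $p$. A separate computation then bounds the exponent, but linearly in $v(p)$, so it does not give \eqref{eq_hutz}.

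Here one estimate does both jobs. To motivate it, suppose that an iterate of $\phi$ has the local form $T\mapsto T+O(\pi)+O(T^2)$. The substitution $T=\sqrt{\pi}\,U$ balances the two errors and gives $U\mapsto U+O(\sqrt\pi)$. The eigenvalues of this iterate on functions on the orbit should therefore be congruent to $1$ modulo $\sqrt\pi$. They are also roots of unity, and few roots of unity are so close to $1$. Proposition \ref{prop_key} makes this precise without coordinates. Rescaling by $\pi$ itself is used by Bell, Ghioca, and Tucker \cite{BGT} to bound periods of \'etale maps, together with Poonen's study \cite{Poonen} of maps congruent to the identity. The final step with roots of unity is the usual proof of Minkowski's lemma on torsion in congruence subgroups. What we add is the rescaling of the orbit ring by $\sqrt\pi$.

We also record two consequences corresponding to those in \cite{Hutz}. An endomorphism has \emph{good reduction} if it extends to a smooth proper model.

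\begin{cor}\label{cor_Q}
Let $X/\Q$ be a smooth irreducible projective variety of dimension $d\geq1$, and let $\phi$ be an endomorphism of $X$ with good reduction at $p$, with model $\X$. The primitive period $n$ of a periodic point in $X(\Q)$ satisfies
\begin{equation*}
n\leq \#\X(\F_p)\,(p^d-1)\,p^{e_p},
\end{equation*}
where $e_2=2$, $e_3=1$, and $e_p=0$ for $p\geq5$.
\end{cor}

\begin{thm}\label{thm_etale}
Let $\phi$ be an \'etale endomorphism of a possibly reducible projective variety $X/K$, and let $P\in X(K)$ be a smooth point of primitive period $n$. Let $Y$ be the component of the smooth locus through $P$, and let $l\geq1$ be minimal with $\phi^l(Y)\subseteq Y$. If $\phi^l|_Y$ has good reduction, then $n=lmr_Vp^e$, where $m$, $r_V$, and $e$ are given by Theorems \ref{thm_mrp} and \ref{thm_e} for $\phi^l|_Y$.
\end{thm}

\section{Reduction of an Orbit}\label{sect_orbit}

Let $P$, $n$, and $m$ be as in Theorem \ref{thm_mrp}. Reduction commutes with $\phi$, so $\phi^j(P)$ reduces to $\overline{P}$ exactly when $m\mid j$. Hence $h=n/m$ is an integer, and the points of the orbit that reduce to $\overline{P}$ are the $h$ distinct points
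\begin{equation*}
P_i=\phi^{mi}(P),\qquad i\in\Z/h\Z.
\end{equation*}
Giving an $R$-point with reduction $\overline{P}$ is the same as giving a local $R$-algebra homomorphism $\O_{\X,\overline{P}}\to R$. We write $f\mapsto f(P_i)$ for the one attached to $P_i$, and set
\begin{equation*}
A=\bigl\{(f(P_i))_{i\in\Z/h\Z} : f\in\O_{\X,\overline{P}}\bigr\}\subseteq R^h.
\end{equation*}
This is a quotient of $\O_{\X,\overline{P}}$, hence a local ring. Let $\n$ be its maximal ideal, and let $\sigma$ be the cyclic shift of coordinates, $(\sigma a)_i=a_{i+1}$.

\begin{lem}\label{lem_orbit}
\mbox{}
\begin{enumerate}
\item\label{item_local} $A=R+\n$ and $\n\subseteq\pi R^h$.
\item\label{item_span} $A$ spans $K^h$ over $K$.
\item\label{item_V} $V=\n/(\n^2+\pi A)$. The shift $\sigma$ is an automorphism of $A$, and it induces the action of $\overline{\phi}^{\,m}$ on $V$. In particular, $r_V\mid h$.
\end{enumerate}
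\end{lem}

\begin{proof}
(\ref{item_local}) The residue field at $\overline{P}$ is $k$, and the evaluation maps are local.

(\ref{item_span}) For $j\neq i$ there is an $a\in A$ with $a_i\neq a_j$, since $P_i\neq P_j$. The element $(a-a_j)/(a_i-a_j)$ of the algebra $KA$ has coordinate $1$ at $i$ and $0$ at $j$. Multiplying such elements over all $j\neq i$ gives the $i$th standard basis vector.

(\ref{item_V}) The ideal of $\mathcal{V}$ at $\overline{P}$ is the intersection of the kernels of the evaluations at the $P_i$. Thus $A=\O_{\mathcal{V},\overline{P}}$, which gives the formula for $V$. Since $(f\circ\phi^m)(P_i)=f(P_{i+1})$, pullback by $\phi^m$ acts on $A$ as $\sigma$. Finally, $\sigma^h=1$.
\end{proof}

\section{The Primitive Period}\label{sect_period}

\subsection{The eigenvalue estimate}
Extend $v$ to an algebraic closure $\Omega$ of $K$, and let $S$ be the valuation ring of $\Omega$. Write $r=r_V$.

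\begin{prop}\label{prop_key}
If $\zeta\in\Omega$ and $\zeta^{h/r}=1$, then $v(\zeta-1)\geq\frac12$.
\end{prop}

\begin{proof}
Choose $\varpi\in S$ with $\varpi^2=\pi$, and let $B$ be the $S$-subalgebra of $\Omega^h$ generated by $\varpi^{-1}\n$. By Lemma \ref{lem_orbit}(\ref{item_local}) we have $A\subseteq B\subseteq S^h$. Since also $\n\subseteq\varpi B$,
\begin{equation*}
\n^2+\pi A\subseteq\varpi^2B.
\end{equation*}
The shift $\tau=\sigma^r$ preserves $\n$, so it is an $S$-algebra automorphism of $B$. It is trivial on $V$, so for $a\in\n$ we have
\begin{equation*}
\tau(a/\varpi)-a/\varpi\in\varpi^{-1}(\n^2+\pi A)\subseteq\varpi B.
\end{equation*}
Thus $\tau$ fixes a set of generators of the $S$-algebra $B/\varpi B$, and is the identity on it. In other words, the linear operator $D=(\tau-1)/\varpi$ on $\Omega^h$ maps $B$ into $B$.

Choose $\xi\in\Omega$ with $\xi^r=\zeta$. Then $\xi^h=1$, and the vector $w=(\xi^i)_{i\in\Z/h\Z}$ satisfies $\tau w=\zeta w$. By Lemma \ref{lem_orbit}(\ref{item_span}), $cw\in B$ for some nonzero $c\in S$. Hence
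\begin{equation*}
\left(\frac{\zeta-1}{\varpi}\right)^{j}cw=D^j(cw)\in B\subseteq S^h\qquad\text{for all } j\geq1.
\end{equation*}
The coordinate at $i=0$ gives $v(c)+j\bigl(v(\zeta-1)-\frac12\bigr)\geq0$. Let $j\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_mrp}}
Suppose that $s^t$ divides $h/r$, where $s$ is prime and $t\geq1$. The cyclotomic polynomial $\Phi_{s^t}(x)$ has degree $s^{t-1}(s-1)$, divides $x^{h/r}-1$, and takes the value $s$ at $x=1$. Factoring it over $\Omega$ gives $s=\prod(1-\zeta)$, where $\zeta$ runs over its roots with multiplicity. By Proposition \ref{prop_key},
\begin{equation}\label{eq_main}
v(s)\geq\tfrac12\,s^{t-1}(s-1).
\end{equation}
In particular $v(s)>0$, so $s=p$. Therefore $h/r=p^e$ for some $e\geq0$; that is, $n=mr_Vp^e$.

The remaining assertions are linear algebra. Suppose $n\neq m$. By Lemma \ref{lem_orbit}(\ref{item_span}), $A$ is free of rank $h\geq2$ over $R$. So the local ring $A/\pi A$ is larger than its residue field $k$, and $V\neq0$ by Nakayama's lemma. The algebra $k[\sigma]\subseteq\End(V)$ has at most $q^{d'}$ elements by the Cayley--Hamilton theorem, and the powers of $\sigma$ are $r$ distinct nonzero elements of it. Hence $r\leq q^{d'}-1$.

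Finally, the cotangent space $W$ of $\overline{\X}$ at $\overline{P}$ maps onto $V$, compatibly with $\overline{\phi}^{\,m}$. Dualizing gives an equivariant injection $V^\vee\to W^\vee$. A square matrix is similar to its transpose, so $V\cong V^\vee$ and $W\cong W^\vee$ equivariantly. Thus $V$ is isomorphic to a stable subspace of $W$. \qed

\subsection{Proof of Theorem \ref{thm_e}}
If $e=0$, then \eqref{eq_hutz} holds because $v(p)\geq1$. If $e\geq1$, then \eqref{eq_sharp} is \eqref{eq_main} with $s^t=p^e$. For odd $p$ it gives $2^{e-1}\leq p^{e-1}\leq v(p)$. For $p=2$ it gives
\begin{equation*}
\alpha^{e-1}\leq 2^{e-1}\leq 2v(2)\leq\frac{\sqrt5\,v(2)+\sqrt{5v(2)^2+4}}{2}.
\end{equation*}
Taking logarithms proves \eqref{eq_hutz}. \qed

\begin{proof}[Proof of Corollary \ref{cor_Q}]
By properness, the point extends to a $\Z_p$-point of $\X$. We have $m\leq\#\X(\F_p)$ and $r_V\leq p^d-1$, and \eqref{eq_sharp} with $v(p)=1$ gives $e\leq e_p$.
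\end{proof}

\begin{rem}
Corollary 3 of the arXiv version of \cite{Hutz} uses $p^d$ in place of $\#\X(\F_p)$, which is not valid in general. For $d=1$ and $p=2$ it would give $n\leq16$. But the diamond operator $\langle2\rangle$ on $X_1(37)$ has good reduction at $2$ and permutes the $18$ rational cusps cyclically.
\end{rem}

\begin{rem}
Equality can hold in \eqref{eq_sharp} for every $p$.
\begin{itemize}
\item For odd $p$ and $e\geq1$, let $\zeta$ be a root of unity of order $p^e$, and let $K=\Q_p(\zeta+\zeta^{-1})$, so that $2v(p)=p^{e-1}(p-1)$. The automorphism $\phi(z)=\zeta+\zeta^{-1}-1/z$ of $\P^1_R$ has order $p^e$, and its nontrivial powers fix only $\zeta^{\pm1}$. So $P=1$ has primitive period $p^e$. The reduction $2-1/z$ fixes $1$ with derivative $1$, so $m=r_V=1$.
\item For $K=\Q_2$, the map $\phi(x,y)=(x^2-3x+2,\ y^2-xy+2x-3y)$ extends to an endomorphism of $\P^2_{\Z_2}$. It has the cycle
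\begin{equation*}
(0,0)\mapsto(2,0)\mapsto(0,4)\mapsto(2,4)\mapsto(0,0).
\end{equation*}
Its Jacobian matrix at the origin is the identity modulo $2$, so $m=r_V=1$ and $e=2$.
\end{itemize}
\end{rem}

\section{Proof of Theorem \ref{thm_etale}}
An \'etale endomorphism preserves the smooth locus. The components of that locus are disjoint, so $\phi$ induces a self-map of the set of components. Since $\phi^n(P)=P$, the component $Y$ is fixed by the $n$th iterate of this map, and $l\mid n$. Thus $P$ has primitive period $n/l$ for $\phi^l|_Y$. It extends to an $R$-point of the proper model of $Y$, to which Theorems \ref{thm_mrp} and \ref{thm_e} apply. \qed

\end{document}
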